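\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Definitions of quasiregularity]{Definitions of quasiregularity in metric
measure spaces: a short proof of their equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30C65, 30L10, 46E36}
\keywords{quasiregular mapping, branched covering, linear dilatation,
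Poletsky's inequality, locally bounded geometry}

\begin{abstract}
Guo and Williams showed that nine definitions of quasiregularity are
quantitatively equivalent for branched coverings between spaces of locally
bounded geometry, and that several of the implications survive in more general
spaces. We give a short proof of their theorem. It rests on a countable
partition of the source into sets whose points are alone in their fibres within
a fixed open set. It needs neither a differentiation theory for the pullback
measure nor a Poincar\'e inequality.

In Ahlfors regular spaces the argument gives more, since an everywhere finite
dilatation only has to be essentially bounded. We also show by an example that,
if the source lacks bounded turning, the inverse dilatation cannot be measured
on the boundaries of neighborhoods alone.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

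By a \emph{branched covering} we mean a continuous, discrete and open mapping
$f\colon X\to Y$ whose multiplicity is locally bounded. We write
$N(y,f,A)=\#(f^{-1}(y)\cap A)$ and $N(f,A)=\sup_yN(y,f,A)$. The \emph{branch
set} $\mathcal B_f$ consists of the points near which $f$ is not injective.

Suppose that $X$ and $Y$ are metric spaces. Let $L_f(x,r)$ and $l_f(x,r)$ be the
supremum and the infimum of $d(f(x),f(\cdot))$ on the sphere
$S(x,r)=\{z:d(x,z)=r\}$. Let $U(x,s)$ be the $x$-component of
$f^{-1}(B(f(x),s))$, and let $L_f^*(x,s)$ and $l_f^*(x,s)$ be the supremum and
the infimum of $d(x,\cdot)$ on $\partial U(x,s)$. The \emph{linear dilatation}
and the \emph{inverse linear dilatation} are
\[
H_f(x)=\limsup_{r\to0}\frac{L_f(x,r)}{l_f(x,r)},\qquad
H_f^*(x)=\limsup_{s\to0}\frac{L_f^*(x,s)}{l_f^*(x,s)}.
\]
The corresponding lower limits are the \emph{weak} dilatations $h_f(x)$ and
$h_f^*(x)$. We also need the \emph{solid} version of the latter,
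\begin{equation}\label{eq:solid}
\bar h_f^*(x)=\liminf_{s\to0}
\frac{\sup\{d(x,z):z\in U(x,s)\}}{\dist(x,X\setminus U(x,s))}.
\end{equation}

\begin{definition}\label{def:metric}
A branched covering $f\colon(X,\mu)\to(Y,\nu)$ satisfies the \emph{metric
definition} $(M)$, $(m)$, $(M^*)$ or $(m^*)$ with constant $H$ if the function
$H_f$, $h_f$, $H_f^*$ or $h_f^*$, respectively, is finite everywhere and at most
$H$ at $\mu$-almost every point.
\end{definition}

Quasiregularity can also be defined analytically, by comparing an upper gradient
with a Jacobian, or geometrically, by an inequality between moduli of curve
families. This gives five more conditions, $(A)$, $(A^*)$, $(G)$, $(G^*)$ and
$(G^{**})$, which are recalled in Section~\ref{sec:definitions}.

In Euclidean spaces the comparison of such definitions goes back to Martio,
Rickman and V\"ais\"al\"a \cite{MRV}; see also \cite{Ri}. For homeomorphisms of
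metric spaces it was carried out by Heinonen and Koskela \cite{HK95,HK98}, by
Heinonen, Koskela, Shanmugalingam and Tyson \cite{HKST01}, by Balogh, Koskela
and Rogovin \cite{BKR}, and by Williams \cite{W12,W14}. Later refinements
include \cite{LZ,Nt}. Branched mappings into generalized manifolds were studied
by Onninen and Rajala \cite{OR}, and Soultanis \cite{So} has recently treated
the multi-valued inverse of a Euclidean quasiregular mapping.

The theorem for general branched coverings is due to Guo and Williams
\cite[Theorem~A]{GW}; see also the survey \cite{Guo}. Theirs is the only proof
that we know of. The difficulty is that the branch set may have positive
measure, while the constants must not depend on the multiplicity. They meet it
by factoring $f$ through a pullback space $X^f$ and developing geometry,
covering theorems, a differentiation theory and an essential index for that
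space.

\subsection{Main result}
The standing assumptions on the spaces, which come from
\cite[Sections 5.2 and 6]{GW}, are listed in Section~\ref{sec:spaces}. All
constants may depend on the exponent $Q$.

\begin{thmA}[Guo--Williams]
Let $f\colon X\to Y$ be a surjective branched covering and let $Q>1$.
\begin{itemize}
\item[i).] $(A)$ and $(G)$ are equivalent, with the same constant. The same is
true of $(A^*)$, $(G^*)$ and $(G^{**})$.
\item[ii).] Let $X$ and $Y$ be locally Ahlfors $Q$-regular and let $Y$ have
$c$-bounded turning. Suppose that
\[
\text{a). } h_f\le h \text{ everywhere},\qquad\text{or}\qquad
\text{b). } \bar h_f^*\le h \text{ everywhere}.
\]
Then $(A)$ and $(A^*)$ hold, with constants that depend only on $h$, $c$ and the
regularity constant. If $X$ has $c$-bounded turning too, then $h_f^*$ may be
used in b).
\item[iii).] If $X$ and $Y$ have locally $Q$-bounded geometry, then all nine
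definitions are quantitatively equivalent.
\item[iv).] If $(G^*)$ holds and $\nu(f(\mathcal B_f))=0$, then V\"ais\"al\"a's
inequality holds with the same constant.
\end{itemize}
\end{thmA}

This differs from the printed statement in one place. In \cite{GW}, condition
ii)\,b) is written with $h_f^*$ and with no turning condition on $X$. The proof
there applies the covering lemmas of \cite{BKR}, which require $U(x,s)$ to lie
between two comparable balls, so it really uses \eqref{eq:solid}. The
distinction matters: Proposition~\ref{prop:example} shows that the literal
statement is false. Everywhere else, in particular in ii)\,a) and iii), we use
the dilatations exactly as they are defined in \cite{GW}.

Three observations shorten the proof.

First, discreteness splits $X$ into countably many Borel \emph{sheets} $E_l$,
each with an open set $W_l\supset E_l$ in which no point of $E_l$ shares its
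image with another point. Near a sheet one may argue with balls in $Y$ as if $f$
were injective. The multiplicity is only needed to make a sequence bounded in
$L^Q$, and the weak limit is then estimated one sheet at a time. This replaces
Sections 4 and 5 of \cite{GW}. We use $X^f$ only to state $(A^*)$.

Secondly, the covering argument, when run on a null subset of a sheet, produces
the zero function. Hence ii) holds under an essential bound
(Theorem~\ref{thm:metric}). This was anticipated, but not proved, in
\cite[Section 6.3]{GW}, where essential bounds are handled by a Poincar\'e
inequality and the theorem of Keith and Zhong \cite{KZ}.

Thirdly, under bounded geometry Poletsky's inequality bounds the oscillation of
$f$ on a ball by the measure of the image of a larger ball, regardless of the
multiplicity. This yields an upper gradient directly and replaces the
multi-point connectivity argument of \cite[Section 6.4]{GW}. Absolute
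precontinuity and Condition $N$ are not needed anywhere.

Much of the technique is borrowed. The curve families used for i) are those of
Williams \cite{W12}, and summing a test function over fibres is classical
\cite{Va}. A Borel decomposition into sets of injectivity, and the use of the
mean multiplicity, occur in \cite[Section 4]{GW}. Covers that are sparse in both
source and target come from \cite{HK95,BKR}; see also \cite{Nt}. For
homeomorphisms, the fact that a finite dilatation makes null sets harmless is
due to Williams \cite{W14}. Lemma~\ref{lem:straight} is a form of Lebesgue's
straightening \cite{Le}. Lemmas~\ref{lem:outer} and~\ref{lem:inner} adapt the
Euclidean condenser estimates of \cite{MRV,Ri}.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects standard material, and
Section~\ref{sec:sheets} introduces the sheets. The four parts of Theorem~A are
proved, in order, in Sections~\ref{sec:AG}--\ref{sec:vaisala}.
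Section~\ref{sec:example} contains the example, which is not used in the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Metric measure spaces}\label{sec:spaces}
Throughout, $X$ and $Y$ are separable, locally compact, connected and locally
connected metric spaces with more than one point, and $\mu$ and $\nu$ are
nontrivial locally finite Borel regular measures on them. Connected open subsets
of such spaces are path connected. We write $\bar B(x,r)=\{z:d(x,z)\le r\}$.

A space $(Z,\sigma)$ is \emph{locally Ahlfors $Q$-regular} with constant $C_0$ if
\[
C_0^{-1}r^Q\le\sigma(B(z,r))\le C_0r^Q
\]
for each $z$ and all $r$ below a threshold that may depend on $z$. It has
\emph{$c$-bounded turning} if any two points $z,w$ lie in a continuum of
diameter at most $c\,d(z,w)$. We say that it has \emph{local $c$-bounded
turning} if each point has a neighborhood any two points $z,w$ of which are
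joined by a \emph{path} in $Z$ of diameter at most $c\,d(z,w)$. In our spaces a
continuum has arbitrarily small path connected neighborhoods, so $c$-bounded
turning implies local $2c$-bounded turning.

\subsection{Path lifting}
We use a theorem of Whyburn \cite[Chapter X, (2.1)]{Wh}: a continuous open
mapping with totally disconnected fibres from a compact metric space onto an
interval has a continuous section through any prescribed point. The following
consequence is well known; compare \cite{Fl} and \cite[Section II.3]{Ri}.

\begin{lemma}\label{lem:lift}
Let $W\subset X$ be open and relatively compact, let $x\in W$, and let
$\beta\colon[0,1]\to Y$ start at $f(x)$. Then $\beta$ has a lift from $x$ that
lies in $W$, or an initial part of $\beta$ has a lift in $\overline W$ from $x$
to $\partial W$.
\end{lemma}

\begin{proof}
Choose an open neighborhood $V\subset W$ of $x$ with $f(x)\notin f(\partial V)$,
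and $\varepsilon>0$ such that $\beta[0,\varepsilon]$ misses $f(\partial V)$. The
set $\{(t,z)\in[0,\varepsilon]\times V:f(z)=\beta(t)\}$ is compact. Its
projection to $[0,\varepsilon]$ is finite-to-one and open, hence also onto.
Whyburn's theorem therefore lifts $\beta|_{[0,\varepsilon]}$.

Now take a maximal lift in $W$. If it is not total, then by the first paragraph
it is defined on a half-open interval $[0,t)$. Its cluster set at $t$ is a
continuum in the discrete set $f^{-1}(\beta(t))$, hence a point. By maximality
this point lies in $\partial W$.
\end{proof}

\subsection{Modulus and upper gradients}
A Borel function $\rho\ge0$ on $(Z,\sigma)$ is \emph{admissible} for a curve
family $\Gamma$ if $\int_\gamma\rho\,ds\ge1$ for all locally rectifiable
$\gamma\in\Gamma$. The \emph{modulus} $\Mod\Gamma$ is the infimum of
$\int\rho^Q\,d\sigma$ over these functions. It does not change if admissibility
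is only required for \emph{almost every} curve, that is, outside a family of
modulus zero. A Borel function $g\ge0$ is a \emph{weak upper gradient} of a
continuous mapping $F$ from $Z$ to a metric space if
$d(F(\gamma(0)),F(\gamma(1)))\le\int_\gamma g\,ds$ for almost every
$\gamma\colon[0,1]\to Z$. We take three basic facts from
\cite[Chapters 5 and 6]{HKST15}.
\begin{itemize}
\item[(S1)] (Fuglede) If Borel functions $\rho_n$ converge to a Borel function
$\rho$ in $L^Q$, then along a subsequence $\int_\gamma|\rho_n-\rho|\,ds\to0$ for
almost every $\gamma$.
\item[(S2)] If $F$ has a $Q$-integrable weak upper gradient near each point, that
is, if $F\in N^{1,Q}_{\rm loc}$, then it has a \emph{minimal} weak upper gradient
$|\nabla F|\in L^Q_{\rm loc}$. On every open set $O$, this function is almost
everywhere at most any $Q$-integrable weak upper gradient of $F|_O$.
\item[(S3)] If $g\in L^Q_{\rm loc}$ is a weak upper gradient of $F$, then for
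almost every $\gamma$ the curve $F\circ\gamma$ is locally rectifiable and
$\int_{F\circ\gamma}\rho\,ds\le\int_\gamma(\rho\circ F)g\,ds$ for all Borel
$\rho\ge0$.
\end{itemize}

\begin{lemma}\label{lem:limit}
If the Borel functions $\rho_n\ge0$ are bounded in $L^Q(\sigma)$, then there is
a Borel function $\rho\ge0$ such that, for almost every curve $\gamma$ and every
Borel set $E$,
\[
\liminf_{n\to\infty}\int_\gamma\rho_n\,ds\le\int_\gamma\rho\,ds,\qquad
\int_E\rho^Q\,d\sigma\le\limsup_{n\to\infty}\int_E\rho_n^Q\,d\sigma .
\]
\end{lemma}

\begin{proof}
Let $\rho$ be the weak limit of a subsequence. The second inequality is weak
lower semicontinuity. By Mazur's lemma, convex combinations of the tails
converge to $\rho$ in norm, and (S1) gives the first.
\end{proof}

Finally, let $b\ge2a>0$, and let $\varphi\ge0$ be a Borel function with
$\sigma(\{\varphi<t\})\le\theta t^Q$ for $t\le2b$. Summing over dyadic ranges of
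$\varphi$ gives
\begin{equation}\label{eq:log}
\int_{\{a\le\varphi\le b\}}\Big(\frac1{\varphi\log(b/a)}\Big)^Q d\sigma
\le C(Q)\,\theta\,\Big(\log\frac ba\Big)^{1-Q}.
\end{equation}
For $\varphi=d(z,\cdot)$, the function
$\chi_{\{a\le\varphi\le b\}}/(\varphi\log(b/a))$ is admissible for the curves
that meet both $\bar B(z,a)$ and $Z\setminus B(z,b)$.

\subsection{Spaces of locally bounded geometry}
Following \cite{HKST01}, a space $(Z,\sigma)$ as in Section~\ref{sec:spaces} has
\emph{locally $Q$-bounded geometry} if there are \emph{data} $C_0\ge1$,
$0<\tau\le1$ and a decreasing function $\psi>0$ with the following property.
Each point has a neighborhood such that every ball $B=B(z,R)$ in it satisfies
$\sigma(B)\le C_0R^Q$ and
\begin{equation}\label{eq:loewner}
\Mod\{\text{curves in $B$ from $E$ to $F$}\}\ge\psi(t)
\end{equation}
for all disjoint nondegenerate continua $E,F\subset B(z,\tau R)$ with
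$\dist(E,F)\le t\min\{\diam E,\diam F\}$. We call these balls \emph{small}. Balls
centered in a given compact set are small once their radii are small enough.
The next lemma is standard \cite[Section 3]{HK98}; we include the proof of the
local form that we need.

\begin{lemma}\label{lem:bg}
Let $Z$ have locally $Q$-bounded geometry. The following hold, with constants
depending only on the data.
\begin{itemize}
\item[(a)] If a path $\beta$ joins the center of a small ball $B=B(z,R)$ to
$Z\setminus B$, then the curves in $B$ that start on $\beta$ and have length at
least $\tau R/4$ form a family of modulus at least $\psi(2)$.
\item[(b)] $Z$ is locally Ahlfors $Q$-regular and has local $c$-bounded turning.
\item[(c)] For each $z$ there is $R>0$ such that every $w\ne z$ close to $z$ is
joined to $Z\setminus B(z,R)$ by a path that avoids $B(z,d(z,w)/c)$.
\end{itemize}
\end{lemma}

\begin{proof}
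For (a), apply \eqref{eq:loewner} to subpaths of $\beta$ on which $d(z,\cdot)$
has range $[0,\tau R/4]$ and $[\tau R/2,3\tau R/4]$. Testing this family with
$4\chi_B/(\tau R)$ gives the lower bound for $\sigma(B)$. If $\delta=d(z,w)$ is
small, then paths of diameter $\delta/4$ from $z$ and from $w$ can be joined in
$B(z,2\delta/\tau)$, by \eqref{eq:loewner}. This proves (b).

For (c), fix a path from $z$ to the complement of some ball $B(z,R)$, and let
$\beta$ be its part after the last visit to $S(z,2\delta)$. Let $E$ be a path
from $w$ and $F$ an initial part of $\beta$, both of diameter $\delta/4$. The
curves from $E$ to $F$ have modulus at least $\psi(12)$. By \eqref{eq:log},
those that meet $B(z,\delta/c)$ have smaller modulus when $c$ is large, so one
of the curves avoids this ball.
\end{proof}

\section{Sheets and pullbacks}\label{sec:sheets}

From now on $f\colon X\to Y$ is a surjective branched covering. By compactness,
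$N(f,W)<\infty$ for every relatively compact set $W$.

\subsection{Sheets and the pullback measure}

\begin{lemma}\label{lem:sheets}
There are a Borel partition $X=\bigcup_{l\ge1}E_l$ and relatively compact open
sets $W_l\supset E_l$ such that
\begin{equation}\label{eq:sheet}
f^{-1}(f(x))\cap\overline{W_l}=\{x\}
\end{equation}
for all $x\in E_l$. Moreover, $f$ maps Borel sets to Borel sets.
\end{lemma}

\begin{proof}
Let $\{W_l\}$ be a countable base of relatively compact open sets, and let $F_l$
be the set of $x\in W_l$ that satisfy \eqref{eq:sheet}. These sets cover $X$
because $f$ is discrete. We obtain $F_l$ from $W_l$ by removing the preimages of
the compact set $f(\partial W_l)$ and of the set $\{N(\cdot,f,W_l)\ge2\}$, which
is open because $f$ is open. So $F_l$ is a countable union of compact sets, and
$f$ is a homeomorphism on each of them. Put
$E_l=F_l\setminus\bigcup_{i<l}F_i$.
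\end{proof}

We call the sets $E_l$ \emph{sheets}; $f$ is injective on each. Summing over the
sheets, we see that the \emph{pullback measure}
$\lambda(A)=\int_YN(y,f,A)\,d\nu(y)$ is a locally finite Borel measure, and that
\begin{equation}\label{eq:area}
\int_X\varphi\,d\lambda=\int_Y\sum_{x\in f^{-1}(y)}\varphi(x)\,d\nu(y)
\end{equation}
for Borel $\varphi\ge0$, the sum being a Borel function of $y$.

\subsection{The pullback metric}
Following \cite{GW}, let $d^f(x,z)$ be the infimum of $\diam f(\alpha)$ over the
continua $\alpha\subset X$ containing $x$ and $z$, and put
$X^f=(X,d^f,\lambda)$. By local path connectedness, $d^f(x,z)\to0$ as $z\to x$.
Conversely, $x$ has arbitrarily small neighborhoods $V$ with
$\dist(f(x),f(\partial V))>0$, and this number bounds $d^f(x,\cdot)$ from below
outside $V$. So $d^f$ is a metric that induces the topology of $X$. For a path
$\gamma\colon[s,t]\to X$ we have
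\[
d(f(\gamma(s)),f(\gamma(t)))\le d^f(\gamma(s),\gamma(t))
\le\operatorname{length}(f\circ\gamma).
\]
Hence the length of a curve $\gamma$ in $X^f$ is the length of $f\circ\gamma$.

\subsection{A symmetric notation}
To treat the forward and inverse definitions together, we set
\[
(Z_1,\sigma_1,p_1,\mu_1)=(X,\mu,\mathrm{id},\mu),\qquad
(Z_2,\sigma_2,p_2,\mu_2)=(Y,\nu,f,\lambda).
\]
Thus $p_j$ maps $X$ to $Z_j$, and $\mu_j$ is the pullback of $\sigma_j$. Put
$d_j(x,z)=d(p_j(x),p_j(z))$. Along a curve $\gamma$ in $X$, let $ds_j$ be the arc
length of $p_j\circ\gamma$. Let $\cM_j$ be the modulus formed with $ds_j$ and
$\mu_j$, so that $\cM_1$ is the modulus in $X$ and $\cM_2$ is the modulus in
$X^f$. For $x\in E_l$ put
\[
B_j(x,r)=\{z\in W_l:d_j(x,z)<r\}.
\]
By \eqref{eq:sheet} and compactness, these open sets shrink to $x$ as $r\to0$.
If $s<\dist(f(x),f(\partial W_l))$, then $U(x,s)\subset B_2(x,s)$, and
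Lemma~\ref{lem:lift} and \eqref{eq:sheet} show that
\begin{equation}\label{eq:home}
\text{for $z\in W_l$, each path in $B(f(x),s)$ from $f(z)$ to $f(x)$ lifts to a
path from $z$ to $x$.}
\end{equation}

\section{Quasiregular mappings in metric measure spaces}

\subsection{The remaining definitions}\label{sec:definitions}
The following are the definitions of \cite[Sections 6.1 and 6.5]{GW}.
Derivatives of measures denote densities of absolutely continuous parts.

\begin{definition}[Analytic definitions]
Condition $(A)$ holds with constant $K$ if $f\in N^{1,Q}_{\rm loc}(X,Y)$ and
$|\nabla f|^Q\le K\,d\lambda/d\mu$ at $\mu$-almost every point. Condition
$(A^*)$ holds with constant $K$ if the identity $\iota\colon X^f\to X$ is in
$N^{1,Q}_{\rm loc}(X^f,X)$ and $|\nabla\iota|^Q\le K\,d\mu/d\lambda$ at
$\lambda$-almost every point.
\end{definition}

\begin{definition}[Geometric definitions]
Condition $(G)$, the \emph{$K_O$-inequality}, requires that
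\[
\Mod\Gamma\le K\int_YN(y,f,O)\rho(y)^Q\,d\nu(y)
\]
whenever $\Gamma$ is a curve family in an open set $O\subset X$ and $\rho$ is
admissible for $f(\Gamma)$. Condition $(G^*)$, the \emph{$K_I$-inequality} or
\emph{Poletsky's inequality}, requires that $\Mod f(\Gamma)\le K\Mod\Gamma$ for
every curve family $\Gamma$ in $X$. Condition $(G^{**})$, the \emph{strong
inverse geometric definition}, requires that
\begin{equation}\label{eq:vaisala}
\Mod\Gamma'\le\frac Km\Mod\Gamma
\end{equation}
in the following situation. For each locally rectifiable $\beta\in\Gamma'$ there
are $\alpha_1,\dots,\alpha_m\in\Gamma$ such that each $f\circ\alpha_i$ is a
restriction of $\beta$, and such that, for almost every $t$ with respect to the
arc length of $\beta$, those points $\alpha_i(t)$ that are defined are distinct.

\emph{V\"ais\"al\"a's inequality} asserts \eqref{eq:vaisala} also when a point
$x$ may occur up to $i(x,f)$ times among the $\alpha_i(t)$. Here $i(x,f)$ is the
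least value of $N(f,V)$ over the neighborhoods $V$ of $x$.
\end{definition}

Let $(j,k)$ stand for $(1,2)$ or $(2,1)$. A \emph{$(j,k)$-gradient} in an open
set $O$ is a Borel function $g\ge0$ such that
$d_k(\gamma(0),\gamma(1))\le\int_\gamma g\,ds_j$ for $\cM_j$-almost every path
$\gamma$ in $O$. By (S2), $(A)$ and $(A^*)$ are the cases $(j,k)=(1,2)$ and
$(j,k)=(2,1)$ of one condition:
\begin{equation}\label{eq:A}
\text{there is a $(j,k)$-gradient $g$ in $X$ with }\ g^Q\,d\mu_j\le K\,d\mu_k .
\end{equation}

\subsection{Analytic and geometric definitions}\label{sec:AG}
In this section we prove part i) of Theorem~A, which assumes nothing further
about the spaces.

\subsubsection{Auxiliary results}
Assume \eqref{eq:A}, and let $\rho$ be admissible for $\Gamma$ with respect to
$ds_k$. By (S3), $\int_\gamma\rho g\,ds_j\ge1$ for $\cM_j$-almost every
$\gamma\in\Gamma$. Therefore
\begin{equation}\label{eq:moduli}
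\cM_j(\Gamma)\le\int_X(\rho g)^Q\,d\mu_j,\qquad\text{and so}\qquad
\cM_j(\Gamma)\le K\cM_k(\Gamma).
\end{equation}
In the other direction, it is enough to estimate a gradient on one sheet at a
time.

\begin{lemma}\label{lem:criterion}
Suppose that each relatively compact open set $O$ carries a $(j,k)$-gradient
$g_O\in L^Q(O,\mu_j)$ such that $\int_Eg_O^Q\,d\mu_j\le K\mu_k(\overline O)$ for
every compact $E\subset O$ that lies in one sheet. Then \eqref{eq:A} holds.
\end{lemma}

\begin{proof}
By (S2), there is a $(j,k)$-gradient $g$ in $X$ with $g\le g_O$ almost
everywhere in each $O$. If $E$ is a compact subset of a sheet, we let $O$ shrink
to $E$ and get $\int_Eg^Q\,d\mu_j\le K\mu_k(E)$. Inner regularity and summation
over the sheets extend this to all Borel sets.
\end{proof}

\subsubsection{Proof of Theorem A i)}
\emph{$(A)$ implies $(G)$.} With $\Gamma$, $O$ and $\rho$ as in $(G)$, the
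function $\chi_O\cdot(\rho\circ f)$ is admissible for $\Gamma$ with respect to
$ds_2$. Apply \eqref{eq:moduli} and \eqref{eq:area}.

\smallskip
\emph{$(A^*)$ implies $(G^{**})$.} Let $\rho$ be admissible for $\Gamma$ with
respect to $ds_2$, and put
\begin{equation}\label{eq:push}
\rho'(y)=\Big(\frac1m\sum_{x\in f^{-1}(y)}\rho(x)^Q\Big)^{1/Q}.
\end{equation}
When the points $\alpha_i(t)$ are distinct, H\"older's inequality gives
\begin{equation}\label{eq:mean}
\rho'(\beta(t))\ge\frac1m\sum_i\rho(\alpha_i(t)),
\end{equation}
the sum being over the lifts defined at $t$. Integrating along $\beta$, we see
that $\rho'$ is admissible for $\Gamma'$. By \eqref{eq:area} and
\eqref{eq:moduli}, $m\Mod\Gamma'\le\cM_2(\Gamma)\le K\Mod\Gamma$.

\smallskip
\emph{$(G^{**})$ implies $(G^*)$.} Take $m=1$.

\smallskip
\emph{$(G)$ implies $(A)$, and $(G^*)$ implies $(A^*)$.} Let $(j,k)$ be $(1,2)$
in the first case and $(2,1)$ in the second. Fix a relatively compact open set
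$O$, and let $\Gamma_\varepsilon$ consist of the paths $\gamma$ in $O$ with
$d_k(\gamma(0),\gamma(1))\ge\varepsilon$. In the first case apply $(G)$ with
$\rho=1/\varepsilon$. In the second, test $\Gamma_\varepsilon$ with
$\chi_O/\varepsilon$ and apply $(G^*)$. Either way,
\[
\Mod p_j(\Gamma_\varepsilon)\le K\varepsilon^{-Q}\mu_k(O).
\]
So there is a function $\rho_\varepsilon$ on $Z_j$ with
$\int\rho_\varepsilon^Q\,d\sigma_j\le K\mu_k(O)+\varepsilon$ such that
$\rho_\varepsilon/\varepsilon$ is admissible for $p_j(\Gamma_\varepsilon)$. A
path $\gamma$ in $O$ contains
$\lfloor d_k(\gamma(0),\gamma(1))/\varepsilon\rfloor$ nonoverlapping members of
$\Gamma_\varepsilon$. Hence, if $p_j\circ\gamma$ is rectifiable,
\[
\int_\gamma\rho_\varepsilon\circ p_j\,ds_j\ge
d_k(\gamma(0),\gamma(1))-\varepsilon .
\]
The functions $\rho_\varepsilon\circ p_j$, $\varepsilon\le1$, are bounded in
$L^Q(O,\mu_j)$, since $N(f,O)<\infty$. On a Borel subset $E$ of a sheet $p_j$ is
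injective, so
$\int_E(\rho_\varepsilon\circ p_j)^Q\,d\mu_j\le K\mu_k(O)+\varepsilon$.
Lemma~\ref{lem:limit}, with $\varepsilon=1/n$, now supplies the function $g_O$
required in Lemma~\ref{lem:criterion}. \qed

\subsection{Ahlfors regularity and the metric definitions}\label{sec:metric}
Part ii) of Theorem~A is contained in the following result.

\begin{theorem}\label{thm:metric}
Let $X$ and $Y$ be locally Ahlfors $Q$-regular with constant $C_0$, and let $Y$
have local $c$-bounded turning. Let $\eta$ be $h_f$ or $\bar h_f^*$; if $X$ has
local $c$-bounded turning, we also allow $\eta=h_f^*$. Suppose that
$\eta<\infty$ everywhere.
\begin{itemize}
\item[(a)] If $\eta\le h$ at $\mu$-almost every point, then $(A)$ holds.
\item[(b)] If $\eta\le h$ at $\lambda$-almost every point, then $(A^*)$ holds.
\end{itemize}
The constants depend only on $C_0$, $c$ and $h$.
\end{theorem}

\subsubsection{Auxiliary results}
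We first recall Bojarski's inequality \cite{Bo}, with its usual proof.

\begin{lemma}\label{lem:bojarski}
Let $\Lambda\ge1$, and let $B_i$ be countably many balls in $(Z,\sigma)$ with
$\sum_i\chi_{B_i}\le D$ and $0<\sigma(5\Lambda B_i)\le D\sigma(B_i)<\infty$.
Then, for all $a_i\ge0$,
\[
\int\Big(\sum_ia_i\chi_{\Lambda B_i}\Big)^Qd\sigma
\le C(Q,D)\sum_ia_i^Q\sigma(B_i).
\]
\end{lemma}

\begin{proof}
We may assume that the family is finite. The operator
$M\varphi=\max_i\chi_{\Lambda B_i}\,\sigma(B_i)^{-1}\int_{\Lambda B_i}|\varphi|\,d\sigma$
is bounded on $L^\infty$, and is of weak type $(1,1)$ by the $5r$-covering
lemma. So it is bounded on $L^{Q/(Q-1)}$. For $\varphi\ge0$ we have
$\int\varphi\sum a_i\chi_{\Lambda B_i}\le\int M\varphi\sum a_i\chi_{B_i}$, and
the claim follows by duality.
\end{proof}

The dilatations $h_f$ and $h_f^*$ only control the boundary of a neighborhood.
The next lemma serves solely to make up for this.

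\begin{lemma}\label{lem:straight}
Let $Z$ be $X$ or $Y$, and let $a,b\in Z$. There is a continuous function
$u\colon Z\to\R$ with $u(b)-u(a)\ge d(a,b)$ such that
\begin{itemize}
\item[(1)] $|u(z)-u(w)|\le\diam\alpha$ for every path $\alpha$ from $z$ to $w$;
\item[(2)] $\inf_{\partial V}u\le u\le\sup_{\partial V}u$ on every open set
$V\subset Z\setminus\{a,b\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that (1) implies continuity. If $v$ satisfies (1), let $T_av(z)$ be the
infimum of $\max_\alpha v$ over the paths $\alpha$ from $a$ to $z$. Then
$T_av\ge v$, with equality at $a$, and for a path $\alpha$ from $z$ to $w$,
\begin{equation}\label{eq:T}
T_av(w)\le\max\{T_av(z),\max\nolimits_\alpha v\}.
\end{equation}
Hence $T_av$ satisfies (1). It satisfies the lower bound in (2), since every
path from $a$ into $V$ meets $\partial V$. If $v$ satisfies the upper bound in
(2), then so does $T_av$: apply \eqref{eq:T} to a path in $\overline V$ from
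$\partial V$ to $w\in V$.

Now put $v=T_a\,d(a,\cdot)$ and $u=-T_b(-v)$. As $-v$ satisfies the upper bound,
$u$ satisfies both. Finally, $u(b)=v(b)\ge d(a,b)$ and $u(a)\le v(a)=0$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:metric}}
Fix $(j,k)$ and assume that $\eta\le h$ at $\mu_j$-almost every point. We have to
prove \eqref{eq:A}.

\smallskip
\emph{Step 1: neighborhoods.} Suppose that $\eta(x)<t$, and put $H=ct$; note that
$t>1$. We claim that there are arbitrarily small open neighborhoods $V$ of $x$,
with arbitrarily small radii $r_1,r_2>0$, such that
\begin{equation}\label{eq:round}
B_i(x,r_i)\subset V\quad\text{and}\quad\partial V\subset B_i(x,Hr_i),
\qquad i=1,2.
\end{equation}
By \eqref{eq:home} and bounded turning,
$B_2(x,s/c)\subset U(x,s)\subset B_2(x,s)$ for small $s$. Choose a small $r$ or
$s$ at which the ratio defining $\eta(x)$ is less than $t$.
\begin{itemize}
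\item If $\eta=h_f$, take $V=B(x,r)$, $r_1=r$ and $r_2=l_f(x,r)/c$. The connected
set $U(x,l_f(x,r))$ misses $S(x,r)$, so it lies in $V$.
\item If $\eta=\bar h_f^*$, take $V=U(x,s)$, $r_1=\dist(x,X\setminus V)$ and
$r_2=s/c$.
\item If $\eta=h_f^*$, take $V=U(x,s)$, $r_1=l_f^*(x,s)/c$ and $r_2=s/c$. Each
point of $B(x,r_1)$ is joined to $x$ by a path that misses $\partial V$, so it
lies in $V$.
\end{itemize}
This proves the claim. In addition, $V\subset B_1(x,Hr_1)$ in the first two cases
and $V\subset B_2(x,Hr_2)$ in the third.

\smallskip
\emph{Step 2: a sparse cover.} Let $T$ be a Borel subset of a sheet $E_l$, and
let $S\subset T$ be any set on which $\eta<t$. In Steps 2 and 3, $C$ depends only
on $C_0$ and $H=ct$. Choose decreasing open sets $O_n$ with
$T\subset O_n\subset W_l$ and $(\mu+\lambda)(O_n\setminus T)\to0$.

Fix $n$. For $x\in S$, choose $V_x$ and $r_1(x),r_2(x)\le1$ as in Step 1, so
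small that for $i=1,2$:
\begin{itemize}
\item the closures of $V_x$ and $B_i(x,2Hr_i(x))$ lie in
$O_n\cap B_1(x,1/n)\cap B_2(x,1/n)$;
\item the ball $B(p_i(x),Hr_i(x))$ lies in $p_i(O_n)$, and the turning condition
holds for its points if $Z_i$ has local $c$-bounded turning;
\item the Ahlfors bounds hold at $p_i(x)$ for radii up to $10Hr_i(x)$.
\end{itemize}
We claim that there is a countable set $P_n\subset S$ such that the sets $V_x$,
$x\in P_n$, cover $S$, and the balls $D_i(x)=B(p_i(x),r_i(x)/4)$ satisfy
\begin{equation}\label{eq:overlap}
\sum_{x\in P_n}\chi_{D_i(x)}\le C\quad\text{on }Z_i,\qquad i=1,2.
\end{equation}

The claim is symmetric in the two indices, so we may assume that
$V_x\subset B_1(x,Hr_1(x))$ for all $x$. List the classes
$\{2^{-q-1}<r_1\le2^{-q}\}$ in the order $q=0,1,\dots$, and well-order each of
them. By transfinite recursion, put a point into $P_n$ unless it lies in $V_x$
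for an earlier $x\in P_n$. This gives a cover of $S$. If $x,z\in P_n$ and $x$ is
the earlier, then $z\notin V_x$, so
\[
d_1(x,z)\ge r_1(x)\ge r_1(z)/2,\qquad d_2(x,z)\ge r_2(x).
\]
Thus the balls $D_1(x)$ are disjoint and $P_n$ is countable. If $D_2(x)$ meets
$D_2(z)$, then the second inequality forces $d_2(x,z)<r_2(z)$. Hence $x\in V_z$,
and
\[
r_1(x)\le d_1(x,z)<Hr_1(z)\le2Hr_1(x).
\]
So, for fixed $w\in P_n$, whenever $D_2(w')$ meets $D_2(w)$ the ball $D_1(w')$
lies in $B(p_1(w),3Hr_1(w))$ and has radius at least $r_1(w)/(8H)$. Comparing
measures bounds the number of such $w'\in P_n$, which proves \eqref{eq:overlap}.

\smallskip
\emph{Step 3: a function supported on $T$.} Put
\[
\tilde\rho_n=\sum_{x\in P_n}\frac{r_k(x)}{r_j(x)}\,\chi_{8HD_j(x)}\ \text{ on }Z_j,
\qquad \rho_n=\chi_{O_n}\cdot(\tilde\rho_n\circ p_j)\ \text{ on }X.
\]
Lemma~\ref{lem:bojarski}, Ahlfors regularity and \eqref{eq:overlap} give
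\[
\int_{Z_j}\tilde\rho_n^Q\,d\sigma_j\le C\sum_{x\in P_n}r_k(x)^Q
\le C\sum_{x\in P_n}\sigma_k(D_k(x))\le C\sigma_k(p_k(O_n))\le C\mu_k(O_n).
\]
Since $N(f,W_l)<\infty$, the functions $\rho_n$ are bounded in $L^Q(\mu_j)$. Since
$p_j$ is injective on $T$, we have $\int_T\rho_n^Q\,d\mu_j\le C\mu_k(O_n)$. Let
$\rho_S$ be given by Lemma~\ref{lem:limit}. It vanishes almost everywhere outside
each $O_n$, so
\begin{equation}\label{eq:energy}
\rho_S=0\ \text{ $\mu_j$-almost everywhere outside }T,\qquad
\int_X\rho_S^Q\,d\mu_j\le C\mu_k(T).
\end{equation}

A path $\gamma$ with $\diam\gamma>2/n$ that meets $V_x$ must meet $\partial V_x$
and also the complement of $B_j(x,2Hr_j(x))$. By \eqref{eq:round}, it has
$ds_j$-length at least $Hr_j(x)$ inside $B_j(x,2Hr_j(x))$. Hence, for
$\cM_j$-almost every nonconstant path $\gamma$,
\begin{equation}\label{eq:sum}
\liminf_{n\to\infty}\sum_{x\in P_n,\ V_x\cap\gamma\ne\emptyset}Hr_k(x)
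\le\liminf_{n\to\infty}\int_\gamma\rho_n\,ds_j\le\int_\gamma\rho_S\,ds_j .
\end{equation}

\smallskip
\emph{Step 4: the gradient.} Let $O$ be open and relatively compact, and let $N$
be a Borel $\mu_j$-null set outside which $\eta\le h$. Then $O$ is the union of
countably many sets $S$ of two kinds:
\begin{itemize}
\item $S=T=(O\cap E_l)\setminus N$, with $t=h+1$;
\item $S=T\cap\{\eta<t\}$, where $T=O\cap E_l\cap N$ and $t=2,3,\dots$.
\end{itemize}
Put $g_O=2c\sum_S\rho_S$. By \eqref{eq:energy}, the terms of the second kind
vanish almost everywhere and those of the first kind live on disjoint sets. So
$\int g_O^Q\,d\mu_j\le K\mu_k(O)$, where $K$ depends only on $C_0$, $c$ and $h$.
By Lemma~\ref{lem:criterion}, it remains to show that $g_O$ is a $(j,k)$-gradient
in $O$.

Let $\gamma$ be a path in $O$ that satisfies \eqref{eq:sum} for every $S$, and
let $a,b$ be the endpoints of $p_k\circ\gamma$. There is a continuous function
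$u$ on $Z_k$ with $u(b)-u(a)\ge d(a,b)$ such that, for the neighborhoods in all
of our covers,
\begin{equation}\label{eq:osc}
\diam u(p_k(V_x))\le2cHr_k(x)\qquad\text{whenever }a,b\notin p_k(V_x).
\end{equation}
Indeed, if $Z_k$ has local $c$-bounded turning, take $u$ from
Lemma~\ref{lem:straight}. Then \eqref{eq:osc} holds because $p_k(V_x)$ is open
and its boundary lies in $p_k(\partial V_x)\subset B(p_k(x),Hr_k(x))$. Otherwise
$k=1$ and we are in one of the first two cases of Step 1, so $u=d(a,\cdot)$ will
do.

Write $|\cdot|$ for outer Lebesgue measure on $\R$. The sets $p_k(V_x)$,
$x\in P_n$, that contain $a$ or $b$ lie within $2/n$ of these points, so the
union of their images under $u$ has measure tending to zero. Therefore
\eqref{eq:sum} and \eqref{eq:osc} give
$|u(p_k(\gamma\cap S))|\le2c\int_\gamma\rho_S\,ds_j$. Since $u(p_k(\gamma))$
contains $[u(a),u(b)]$, we conclude that
\[
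d(a,b)\le\sum_S|u(p_k(\gamma\cap S))|\le\int_\gamma g_O\,ds_j .
\]
This completes the proof. \qed

\subsection{Locally bounded geometry}\label{sec:bg}
We turn to part iii) of Theorem~A. In this section $X$ and $Y$ have locally
$Q$-bounded geometry, with common data, and $c$ is the constant of
Lemma~\ref{lem:bg}. All constants may depend on the data.

\subsubsection{Auxiliary results}

\begin{lemma}\label{lem:outer}
Assume $(G)$ with constant $K$. If $\lambda(B_2(x,s))\le\theta s^Q$ for all small
$s$, then there is $H=H(K\theta)\ge1$ such that
\begin{equation}\label{eq:H}
\max_{\bar B(x,r)}d_2(x,\cdot)\le H\,l_f(x,r)\qquad\text{for all small }r.
\end{equation}
In particular, $H_f(x)\le H$.
\end{lemma}

\begin{proof}
Let $x\in E_l$ and $y=f(x)$, and let $r$ be small. The number $\ell=l_f(x,r)>0$ is
attained at some $z\in S(x,r)$, and the maximum $L$ in \eqref{eq:H} at some
$w\in\bar B(x,r)$. We may assume that $L\ge2c^2\ell$.

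Join $f(z)$ to $y$ in $\bar B(y,c\ell)$, and lift this path by \eqref{eq:home}.
The lift contains a path $E\subset\bar B(x,r)$ from $x$ to $S(x,r)$. Next, by
Lemma~\ref{lem:bg}\,(c), join $f(w)$ to the complement of $f(B(x,2r))$ by a path
that avoids $B(y,L/c)$. By Lemma~\ref{lem:lift}, an initial part of it lifts to
a path $F\subset\bar B(x,2r)$ from $w$ to $S(x,2r)$.

The continua $E$ and $F$ are disjoint, have diameters at least $r$, and are at
distance at most $r$. The curves that join them in $B(x,3r/\tau)\subset W_l$ have
images that meet both $\bar B(y,c\ell)$ and $Y\setminus B(y,L/c)$. We apply
\eqref{eq:loewner}, $(G)$, \eqref{eq:area}, and then \eqref{eq:log} with
$\varphi=d_2(x,\cdot)$ on $(W_l,\lambda)$. The result is
\[
\psi(1)\le CK\theta\Big(\log\frac L{c^2\ell}\Big)^{1-Q},
\]
which bounds $L/\ell$.
\end{proof}

\begin{lemma}\label{lem:inner}
Assume $(G^*)$ with constant $K$.
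\begin{itemize}
\item[(a)] Condition $(A)$ holds with a constant depending only on $K$.
\item[(b)] If \eqref{eq:H} holds at $x$, then $H_f^*(x)\le C(K,H)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $0<2a\le b$, where the ball $B(x,2b)$ is small. Let $\Gamma(x,a,b)$ be the
family of paths in $Y$ that start in $f(\bar B(x,a))$ and leave $f(B(x,b))$. By
Lemma~\ref{lem:lift}, each of them has an initial part that lifts to a path from
$\bar B(x,a)$ to $S(x,b)$. So $(G^*)$ and \eqref{eq:log} give
\begin{equation}\label{eq:cap}
\Mod\Gamma(x,a,b)\le CK\Big(\log\frac ba\Big)^{1-Q}.
\end{equation}

(a) Fix a relatively compact open set $O$. We claim that for all small $r$
\begin{equation}\label{eq:RR}
d_2(x,z)\le C_1\,\lambda(B(x,2cr))^{1/Q}\qquad
\text{if $x,z\in O$ and $d(x,z)\le r$,}
\end{equation}
where $C_1=C_1(K)$. By \eqref{eq:cap}, the family $\Gamma(x,cr,2cr)$ has an
admissible function $\rho$ with $\int\rho^Q\,d\nu\le M=M(K)$. Fix an integer
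$n\ge(M+1)/\psi(2)$. Put $A=f(B(x,2cr))$ and $R=d_2(x,z)/(2n)$; we may assume
that $R>0$.

Join $x$ to $z$ by a path $\alpha$ in $\bar B(x,cr)$, and choose points
$y_1,\dots,y_n$ on $f\circ\alpha$ with $d(f(x),y_i)=(2i-1)R$. The balls
$B(y_i,R)$ are disjoint and omit $f(x)$. They are small, by the uniform
continuity of $f$ near $\overline O$. Lemma~\ref{lem:bg}\,(a) gives in each of
them a family of modulus at least $\psi(2)$, whose curves start on
$f\circ\alpha$ and have length at least $\tau R/4$. Such a curve either belongs
to $\Gamma(x,cr,2cr)$ or stays in $A$. So $\max\{\rho,4\chi_A/(\tau R)\}$ is
admissible for all $n$ families, and
\[
M+1\le n\psi(2)\le M+\Big(\frac4{\tau R}\Big)^Q\nu(A).
\]
As $\nu(A)\le\lambda(B(x,2cr))$, this is \eqref{eq:RR} with $C_1=8n/\tau$.

Now put $\rho_r(w)=2C_1r^{-1}\lambda(B(w,3cr))^{1/Q}$, a lower semicontinuous
function. A rectifiable path $\gamma$ in $O$ of length at least $r$ can be cut
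into pieces with lengths in $[r/2,r]$. Applying \eqref{eq:RR} to each piece, we
get $d_2(\gamma(0),\gamma(1))\le\int_\gamma\rho_r\,ds$. Fubini's theorem and the
upper bound for $\mu$ give
\[
\limsup_{r\to0}\int_O\rho_r^Q\,d\mu\le C_0(6cC_1)^Q\lambda(\overline O).
\]
So $(A)$ follows from Lemmas~\ref{lem:limit} and~\ref{lem:criterion}.

(b) Let $y=f(x)$, let $s$ be small, and put $a=l_f^*(x,s)$ and $b=L_f^*(x,s)$. We
may assume that $b\ge2ca$. The compact set $\partial U(x,s)$ is mapped into
$S(y,s)$, and it meets both $S(x,a)$ and $S(x,b)$. Hence $l_f(x,b)\le s$, and
$f(B(x,b))\subset\bar B(y,Hs)$ by \eqref{eq:H}.

Let $E$ be the image of a path in $\bar B(x,ca)$ from $x$ to $\partial U(x,s)$.
Then $y\in E\subset\bar B(y,Hs)$ and $\diam E\ge s$. Let $F$ be a path on which
$d(y,\cdot)$ has range $[2Hs,3Hs]$. Every curve from $E$ to $F$ belongs to
$\Gamma(x,ca,b)$, so \eqref{eq:loewner} and \eqref{eq:cap} give
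$\psi(2H)\le CK(\log(b/(ca)))^{1-Q}$. This bounds $b/a$.
\end{proof}

\begin{lemma}\label{lem:null}
If $(A)$ and $(A^*)$ both hold, then $\mu\ll\lambda$.
\end{lemma}

\begin{proof}
Let $K$ be a constant for both conditions, let $g$ be the $(2,1)$-gradient from
\eqref{eq:A}, and let $S$ be a Borel set with $\lambda(S)=0$. For a small ball
$B=B(x,R)$, let $\Gamma$ be a family as in Lemma~\ref{lem:bg}\,(a). Then
$\rho=4\chi_B/(\tau R)$ is admissible for $\Gamma$, and \eqref{eq:moduli} gives
\[
\psi(2)\le\cM_1(\Gamma)\le K\cM_2(\Gamma)\le K\int_{X\setminus S}(\rho g)^Q\,d\lambda
\le K^2\Big(\frac4{\tau R}\Big)^Q\mu(B\setminus S).
\]
Thus $S$ has no point of $\mu$-density one. Since $\mu$ is locally doubling,
Lebesgue's differentiation theorem \cite[Section 3.4]{HKST15} gives $\mu(S)=0$.
\end{proof}

\subsubsection{Proof of Theorem A iii)}
Clearly $(M)$ implies $(m)$, and $(M^*)$ implies $(m^*)$. Each of $(m)$ and
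$(m^*)$ implies $(A)$, by Theorem~\ref{thm:metric}\,(a) and
Lemma~\ref{lem:bg}\,(b). So does $(G^*)$, by Lemma~\ref{lem:inner}\,(a). In view
of part i), it remains to derive $(A^*)$, $(M)$ and $(M^*)$ from $(G)$.

For $x\in E_l$ we have
\[
\lambda(B_2(x,s))=\int_{B(f(x),s)}N(y,f,W_l)\,d\nu(y).
\]
The integrand is bounded, so Lemma~\ref{lem:outer} applies at every point with
some finite $\theta$. By \eqref{eq:sheet}, the integrand equals $1$ on $f(E_l)$.
Lebesgue's differentiation theorem in $Y$ therefore allows us to take
$\theta=2C_0$ unless $f(x)$ lies in a certain $\nu$-null set, that is, for
$\lambda$-almost every $x\in E_l$. Thus \eqref{eq:H} holds everywhere with a
finite constant, and $\lambda$-almost everywhere with a constant depending only
on $K$.

Now Theorem~\ref{thm:metric}\,(b) gives $(A^*)$, and hence $(G^*)$. By
Lemma~\ref{lem:null}, the uniform bound in \eqref{eq:H} also holds $\mu$-almost
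everywhere. This is $(M)$, and Lemma~\ref{lem:inner}\,(b) gives $(M^*)$. All
constants depend only on $K$ and the data. \qed

\subsection{V\"ais\"al\"a's inequality}\label{sec:vaisala}

\begin{proof}[Proof of Theorem A iv)]
By part i), $(A^*)$ holds with the given constant. Repeat the proof that $(A^*)$
implies $(G^{**})$, but redefine the function \eqref{eq:push} to be $\infty$ on
the Borel null set $f(\mathcal B_f)$. This does not change
$\int(\rho')^Q\,d\nu$. If $\beta(t)\in f(\mathcal B_f)$, then \eqref{eq:mean} is
trivial. Otherwise $i(x,f)=1$ at every preimage $x$ of $\beta(t)$, so the points
$\alpha_i(t)$ are distinct and \eqref{eq:mean} holds as before.
\end{proof}

\section{A counter-example}\label{sec:example}

We finish by showing that $\bar h_f^*$ cannot be replaced by $h_f^*$ in
Theorem~A ii) when no turning condition is imposed on $X$.

\begin{proposition}\label{prop:example}
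For each integer $N\ge2$ there is a homeomorphism $f\colon X\to Y$ between
complete metric surfaces with the following properties. Both spaces are locally
Ahlfors $3$-regular with constant $16$, the space $Y$ has $1$-bounded turning,
and $h_f^*\equiv1$. However, for $Q=3$, the conditions $(G^*)$ and $(A^*)$ fail
for every $K<N/2$.
\end{proposition}

\begin{proof}
Let $\|t\|$ be the distance from $t$ to $\mathbb Z$, and put
\[
\delta(t)=\sup_{n\ge0}N^{-\lfloor n/2\rfloor}\|N^nt\|,\qquad t\in\R/\mathbb Z.
\]
Let $X$ and $Y$ be the cylinder $\R\times(\R/\mathbb Z)$ with Lebesgue measure
and with the metrics
\[
\max\{|a-a'|,\delta(t-t')\}\quad\text{and}\quad\max\{|a-a'|,\|t-t'\|^{1/2}\},
\]
respectively. Both are complete and induce the usual topology. The space $Y$ has
$1$-bounded turning, and its balls of radius $r\le1/2$ have measure $4r^3$.

Write $r\le1/2$ as $r=\theta N^{-q}$, with an integer $q\ge0$ and
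$1/(2N)<\theta\le1/2$, and consider the condition $\delta(t)<r$. The terms with
$n\ge2q+2$ impose no restriction. Those with $n<2q$ force $\|N^nt\|<1/(2N)$, so
that $\|N^{2q}t\|=N^{2q}\|t\|$ by induction. Conversely, $N^{2q}\|t\|<\theta$
makes all the terms with $n\le2q$ smaller than $r$. Hence
\[
\{\delta<r\}=\{t:\|t\|<\theta N^{-2q},\ \|N^{2q+1}t\|<\theta\}.
\]
In the variable $w=N^{2q+1}t$ this is the set $\{|w|<\theta N,\ \|w\|<\theta\}$,
whose measure lies between $2\theta^2N$ and $8\theta^2N$ because $2\theta N>1$.
So balls of radius $r$ in $X$ have measure between $4r^3$ and $16r^3$.

Put $\kappa=(N/2)^{1/2}$ and $f(a,t)=(a/\kappa,t)$. Define $s_q>0$ by
$s_q^2=N^{-2q-1}/2$, so that $\kappa s_q=N^{-q}/2$. If $\|t\|\le s_q^2$, then
every term in $\delta(t)$ is at most $\kappa s_q$. If $\|t\|=s_q^2$, then the term
with $n=2q+1$ equals $\kappa s_q$. For $x=(a_0,t_0)$ we have
\[
U(x,s_q)=\{(a,t):|a-a_0|<\kappa s_q,\ \|t-t_0\|<s_q^2\},
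\]
and so every point of $\partial U(x,s_q)$ is at distance exactly $\kappa s_q$
from $x$. Thus $h_f^*(x)=1$.

Finally, the family $\Gamma$ of segments $[0,1]\times\{t\}$ has modulus $1$,
whereas $\Mod f(\Gamma)=\kappa^2=N/2$. So $(G^*)$ fails for $K<N/2$, and by
Theorem~A i) so does $(A^*)$.
\end{proof}

\end{document}
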